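\documentclass[letterpaper,10pt]{article}
\usepackage{amsthm,amsmath,amsfonts,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{mainthm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{prob}[thm]{Problem}
\newtheorem{clm}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\GNd}[1]{\mathcal{G}_{n,#1}}
\newcommand{\GND}{\GNd{d}}
\newcommand{\mP}{\mathcal{P}}
\newcommand{\mR}{\mathcal{R}}
\newcommand{\ham}{\mathrm{ham}}
\newcommand{\rise}{\mathrm{rise}}

\title{Sharp bounds for the degree, connectivity and Hamiltonicity games on random regular graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Two players, Maker and Breaker, alternately claim the edges of a $d$-regular graph. We prove that on every $(n,d,\lambda)$-graph Maker can claim $d/2-O(\sqrt d+\lambda)$ edges at every vertex, however large $n$ is compared to $d$. For $\lambda=O(\sqrt d)$ the error term is optimal, and it is smaller than the $\sqrt{d\ln d}$ suggested by the Local Lemma. We use this to determine, up to the constant in the second-order term, what Maker can build on a random $d$-regular graph of fixed degree. With high probability, the largest $k$ for which she can build a $k$-vertex-connected spanning subgraph is $d/2-\Theta(\sqrt d)$. This answers, to that precision, a question of Ben-Shimon, Krivelevich and Sudakov. The same authors showed that Maker can build one Hamilton cycle when $d$ is large. We show that the largest number of edge-disjoint Hamilton cycles she can build is $d/4-\Theta(\sqrt d)$.
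\end{abstract}

\section{Introduction}\label{s:intro}
In the unbiased Maker-Breaker game on a graph $G$, the two players take turns claiming one free edge of $G$, with Breaker starting, until no free edge remains. Maker wants the spanning subgraph formed by her edges to have some increasing property. She owns half of the edges in the end, and one would like to know how much of the structure of $G$ she can keep in her half.

\begin{defn}
For a graph $G$, let $\delta^*(G)$, $\kappa^*(G)$ and $\ham^*(G)$ be the largest $k\geq0$ for which Maker can ensure that her graph, respectively, has minimum degree at least $k$, is $k$-vertex-connected, and contains $k$ edge-disjoint Hamilton cycles.
\end{defn}

For a $d$-regular graph $G$ we clearly have
\begin{equation}\label{e:trivial}
\max\{\kappa^*(G),\,2\ham^*(G)\}\leq\delta^*(G)\leq d/2.
\end{equation}
We study these parameters for pseudo-random regular graphs and for $\GND$, the uniformly random $d$-regular graph on $n$ labeled vertices. Our main interest is in the case where $d$ is fixed and $n$ tends to infinity. The difficulty in this case is that the standard potential method of Erd\H{o}s and Selfridge \cite{ES} is a game version of the union bound, and says nothing about individual vertices once $n$ is exponentially large in $d$.

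\subsection{Previous work}
The degree game goes back to Erd\H{o}s, who asked about complete graphs. By results of Sz\'ekely \cite{Sze} and Beck \cite{Beck94}, the difference $n/2-\delta^*(K_n)$ is $O(\sqrt{n\ln n})$ and $\Omega(\sqrt n)$. For a $d$-regular graph on $n$ vertices, the potential method gives $\delta^*(G)\geq d/2-O(\sqrt{d\ln n})$ (see \cite{AKSS}), and a pairing strategy gives $\delta^*(G)\geq\lfloor d/4\rfloor$. Beck \cite[Open Problem 16.1]{Beck08} asked whether $d/4$ can be improved, perhaps to $d/2-o(d)$. A folklore conjecture, modeled on the Local Lemma and recorded in \cite{Gyo}, predicts $d/2-O(\sqrt{d\ln d})$. Recently Gy\H{o}rffy \cite{Gyo} obtained $\lfloor d/3\rfloor$ for hypercubes, and Chen, Chen and Yang \cite{CCY} obtained $d/3-\sqrt{d\log d}$ for all $d$-regular graphs.

Games on $\GND$ were studied by Ben-Shimon, Krivelevich and Sudakov \cite{BKS}, together with local resilience. They proved that for large fixed $d$, with high probability (w.h.p.) $\ham^*(\GND)\geq1$. They asked for the typical value of $\kappa^*(\GND)$, and indicated that their method should give $cd$ for some constant $c>0$. Their conjecture on the resilience of Hamiltonicity in $\GND$ was proved by Condon, Espuny D\'iaz, Gir\~ao, K\"uhn and Osthus \cite{CEGKO}, and was extended to pseudo-random graphs in \cite{DKLMPS}. These theorems need minimum degree above $d/2$, so by \eqref{e:trivial} they do not apply directly to Maker's graph. On the complete graph it is known that $\ham^*(K_n)=(1/4-o(1))n$, by work of Frieze, Krivelevich, Pikhurko and Szab\'o \cite{FK,FKPS}.

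\subsection{Our results}
Our main result concerns the degree game on $(n,d,\lambda)$-graphs, whose definition is recalled in Subsection \ref{ss:ndl}.

\begin{mainthm}\label{t:degree}
There is an absolute constant $C$ such that every $(n,d,\lambda)$-graph $G$ with $d\geq3$ satisfies
$$\frac d2-C(\sqrt d+\lambda)\leq\delta^*(G)\leq\frac d2-\frac{\sqrt d}{40}.$$
\end{mainthm}

The upper bound holds for all regular graphs and follows from Beck's method. The new part is the lower bound. It imposes no relation between $n$ and $d$, and it is optimal up to the value of $C$ whenever $\lambda=O(\sqrt d)$. This covers Ramanujan graphs and typical random regular graphs of constant degree and, at the other extreme, $K_n$. On all these boards the error term is smaller by a factor of $\sqrt{\ln d}$ than the one in the folklore conjecture.

On $\GND$, Maker can turn almost all of this degree into global structure. The next theorem answers the question from \cite{BKS} up to the constant in the second term.

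\begin{mainthm}\label{t:conn}
There is an absolute constant $C$ such that for every fixed $d\geq3$ w.h.p.
$$\frac d2-C\sqrt d\leq\kappa^*(\GND)\leq\frac d2-\frac{\sqrt d}{40}.$$
\end{mainthm}

Our last result does the same for the Hamiltonicity game.

\begin{mainthm}\label{t:ham}
There is an absolute constant $C$ such that for every fixed $d\geq3$ w.h.p.
$$\frac d4-C\sqrt d\leq\ham^*(\GND)\leq\frac d4-\frac{\sqrt d}{80}.$$
\end{mainthm}

\subsection{Organization}
Section \ref{s:prelim} collects notation and tools. Theorem \ref{t:degree} is proved in Section \ref{s:degree}, which is the core of the paper. Theorems \ref{t:conn} and \ref{t:ham} are proved in Sections \ref{s:conn} and \ref{s:ham}, and Section \ref{s:end} discusses what remains open.

\section{Preliminaries}\label{s:prelim}
\subsection{Notation}
All graphs are simple, with a vertex set $V$ of size $n$. We write $d_G(v,S)$ for the number of neighbors of $v$ in $S$, and $e_G(S)$ for the number of edges inside $S$. For sets $S,T$, not necessarily disjoint, $e_G(S,T)=\sum_{v\in S}d_G(v,T)$. The set $N_G[S]$ consists of $S$ and all its neighbors, and $a_+=\max\{a,0\}$. Constants implicit in $O(\cdot)$ and $\Omega(\cdot)$ are absolute, while $o(\cdot)$ refers to $n\to\infty$ with $d$ fixed.

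\subsection{$(n,d,\lambda)$-graphs}\label{ss:ndl}
An \emph{$(n,d,\lambda)$-graph} is a $d$-regular graph on $n$ vertices whose adjacency eigenvalues, apart from the largest one, are at most $\lambda$ in absolute value. Applying the adjacency matrix to the indicator vector of a set $S$ gives
\begin{equation}\label{e:variance}
\sum_{v\in V}\Big(d_G(v,S)-\frac{d|S|}n\Big)^2\leq\lambda^2|S|.
\end{equation}
By the Cauchy-Schwarz inequality this implies the expander mixing lemma,
\begin{equation}\label{e:mixing}
\Big|e_G(S,T)-\frac dn|S||T|\Big|\leq\lambda\sqrt{|S||T|}.
\end{equation}
Maker's strategy will use only the following one-sided form of \eqref{e:variance}.

\begin{defn}
A graph $G$ is \emph{$D$-mixing} if its maximum degree is at most $D$ and every $S\subseteq V$ satisfies
$$\sum_{v\in V}\Big(d_G(v,S)-\frac{D|S|}n\Big)_+^2\leq D|S|.$$
\end{defn}

An $(n,d,\lambda)$-graph is $\max\{d,\lambda^2\}$-mixing, and the property is preserved when $D$ is increased.

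\begin{lem}\label{l:static}
Let $G$ be $D$-mixing and let $S\subseteq V$.
\begin{enumerate}
\item[(i)] If $|S|\leq n/\sqrt D$, then $e_G(S)\leq\sqrt D\,|S|$.
\item[(ii)] If $t>0$ and $t\geq2D|S|/n$, then the sum of those $d_G(v,S)$ that exceed $t$ is at most $4D|S|/t$.
\end{enumerate}
\end{lem}
\begin{proof}
By Cauchy-Schwarz, $2e_G(S)\leq D|S|^2/n+\sqrt D\,|S|$, which gives (i). For (ii), note that $d_G(v,S)>t$ implies $(d_G(v,S)-D|S|/n)_+^2\geq t\,d_G(v,S)/4$.
\end{proof}

We also need a version of (ii) for a set that changes during the game.

\begin{lem}\label{l:moving}
Let $G$ be $D$-mixing. Let $S\subseteq V$ be initially empty and change by deletions and by at most $I$ insertions of single vertices, so that always $|S|\leq\sigma$. Let $t\geq4D\sigma/n>0$. Call an ordered pair $(u,v)$ of adjacent vertices \emph{crowded} if at some time $u\in S$ and $d_G(v,S)>t$. Then there are at most $8DI/t$ crowded pairs.
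\end{lem}
\begin{proof}
We may assume $\sigma\geq1$. Cut time into periods with $\lfloor\sigma\rfloor$ insertions each, the last one possibly with fewer. Let $S_p$ be the set of vertices that lie in $S$ at some time of period $p$. Then $|S_p|\leq2\sigma$. At the start of any period but the first, $|S|$ is at most the number of insertions in the preceding period, so $\sum_p|S_p|\leq2I$. Now apply Lemma \ref{l:static}(ii) to each $S_p$.
\end{proof}

\subsection{Random regular graphs}
Throughout this subsection all degrees are fixed and at least $3$, and their products with $n$ are even.

\begin{thm}[Friedman \cite{Fri}]\label{t:friedman}
W.h.p. $\GND$ is an $(n,d,2\sqrt d)$-graph.
\end{thm}

\begin{thm}[Janson \cite{Jan}; see also \cite{Wor}]\label{t:contig}
Let $d=d_1+\dots+d_s$ and let $G_i\sim\GNd{d_i}$ be independent. The probability that the $G_i$ are edge-disjoint is bounded away from zero. Conditioned on this event, their union has a property w.h.p. if and only if $\GND$ has it w.h.p.
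\end{thm}

The following facts are standard first moment estimates (see \cite{Wor} for the method). The second holds because the expected number of cycles of any fixed length is bounded.

\begin{lem}\label{l:sparse}
There is $\gamma=\gamma(d)>0$ such that w.h.p. every set $U$ of at most $\gamma n$ vertices of $\GND$ spans at most $2|U|$ edges, and every family of vertex-disjoint cycles in $\GND$ has $o(n)$ members.
\end{lem}

In the \emph{pairing model} every vertex is given $d$ points, and the $dn$ points are matched uniformly at random. The resulting multigraph is simple with probability bounded away from zero, and is then distributed as $\GND$. If a function $X$ of a uniformly random perfect matching on $m$ points changes by at most $2$ when two pairs are switched, then (see \cite[Theorem 2.19]{Wor})
\begin{equation}\label{e:azuma}
\mathbb P\big[\,|X-\mathbb EX|\geq t\,\big]\leq2e^{-t^2/(4m)}.
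\end{equation}

\subsection{Positional games}
A \emph{round} consists of a move of Breaker and Maker's answer. The \emph{lead} of a vertex is its degree in Breaker's graph minus its degree in Maker's graph. When describing Maker's strategies we allow her to pass. This is harmless: in the real game she takes an arbitrary extra edge whenever she should pass or should claim an edge that she already owns. If $E(G)$ is split into several parts, Maker can play a separate game on each by always answering in the part where Breaker has just moved.

The next lemma is a weak form of the theorem of Alon, Krivelevich, Spencer and Szab\'o \cite{AKSS}, which guarantees at least $s/2-\sqrt{s\ln(2m)/2}-1$ elements in each of $m$ sets of size $s$, whoever starts.

\begin{lem}\label{l:third}
Let $s\geq100$. Given at most $e^{s/100}$ sets of edges, each of size at least $s$, Maker can claim at least $s/3$ edges from each of them.
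\end{lem}

\begin{cor}\label{c:cuts}
Let $d\geq10^5$. On an $(n,d,2\sqrt d)$-graph Maker can claim at least $nd/1500$ edges between every two disjoint sets of $\lfloor n/20\rfloor$ vertices.
\end{cor}
\begin{proof}
There are at most $3^n$ such pairs of sets, and by \eqref{e:mixing} each pair is joined by at least $nd/500$ edges.
\end{proof}

\section{The degree game}\label{s:degree}
We begin with Breaker's side. The argument uses Beck's potential method \cite{Beck94,Beck08} and is included for completeness. By \eqref{e:trivial} it gives the upper bounds in all three theorems.

\begin{prop}\label{p:breaker}
Every $d$-regular graph $G$ with $d\geq3$ has $\delta^*(G)\leq d/2-\sqrt d/40$.
\end{prop}
\begin{proof}
Let $\ell=\sqrt d/20$ and $\varepsilon=1/(10\ell)$, and let $s_v$ be the lead of $v$. If some lead exceeds $\ell$ at the end of a round, then Breaker takes at least half of the remaining edges at that vertex and we are done. Until then he claims a free edge $uv$ maximizing $W=e^{\varepsilon s_u}+e^{\varepsilon s_v}$.

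Suppose a round starts with all leads at most $\ell$ and with at least $nd/4$ free edges. The leads sum to zero, so the negative ones sum to at least $-n\ell$. Hence the average of $s_u+s_v$ over the free edges is at least $-4\ell$, and Breaker's edge has $W\geq2e^{-0.2}$. Both terms of $W$ are then at least $2e^{-0.2}-e^{0.1}>1/2$. His move increases $\Phi=\sum_ve^{\varepsilon s_v}$ by $(e^\varepsilon-1)W$. Maker's edge shares at most one vertex with his, so her move decreases $\Phi$ by at most $(1-e^{-\varepsilon})\big(W+(e^\varepsilon-1)(W-1/2)\big)$. The net increase is at least $(e^\varepsilon-1)(1-e^{-\varepsilon})/2\geq\varepsilon^2/2$. After $\lceil nd/8\rceil$ such rounds $\Phi\geq1.25n>e^{0.1}n$, so some lead exceeds $\ell$.
\end{proof}

The lower bound in Theorem \ref{t:degree} is a special case of the following statement.

\begin{thm}\label{t:mixing}
On every $D$-mixing graph Maker can keep all leads at most $O(\sqrt D)$ throughout the game.
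\end{thm}

Here is the plan. A greedy strategy protects all but a small fraction of the vertices. The free edges at the exceptional vertices are moved to a second game, in which Maker protects \emph{every} vertex but may discard a few edges. The discarded edges are played greedily again, which produces far fewer exceptional vertices, and so on. The leads allowed in the successive games form a geometric series, as in Spencer's iterated partial coloring \cite{Spe}. The main work lies in the second game.

\subsection{Counters and boards}
A \emph{counter} of capacity $b\in\{1,2,\dots,\infty\}$ is an integer variable $y$, initially $0$. \emph{Raising} it adds $1$. \emph{Lowering} it subtracts $1$, unless $y=0$. When $y$ reaches $b$ it \emph{overflows} and is immediately reset to $0$. Its \emph{energy} is $y^2/2$ plus $b^2/2$ for each overflow so far.

Let $\xi(t)$ be the number of raisings minus the number of lowerings up to time $t$, and put
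$$\rise(s,t)=\xi(t)-\min_{s\leq r\leq t}\xi(r).$$
This is the value of a counter of infinite capacity that is started at time $s$ and undergoes the same operations. The following facts are immediate.
\begin{enumerate}
\item[\textbf{(C1)}] $y(t)\leq y(s)+\rise(s,t)$.
\item[\textbf{(C2)}] If there is no overflow between $s$ and $t$, then $\rise(s,t)\leq y(t)<b$.
\item[\textbf{(C3)}] If the current value is $y$, then raising increases the energy by $y+1/2$, and lowering decreases it by at least $y-1/2$.
\end{enumerate}

Maker will keep the free edges partitioned into \emph{boards}, and will move edges between boards as the game goes on. She always answers on the board where Breaker has played, or passes. The lead of a vertex \emph{on a board} counts only the rounds played there, so its true lead is the sum of its leads on all boards. In the next two lemmas, edges may enter the board between its rounds and may be withdrawn from it at any time, at the will of an adversary.

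\begin{lem}[Plain board]\label{l:plain}
Let $b$ be a positive integer. Suppose that at most $M$ edges enter a board, in at most $N$ batches. Maker may declare a vertex \emph{hot}, upon which its edges leave the board and no edge at it enters again. Then she can keep all leads on the board at most $b$, while declaring at most $4M/b^2+4N/b$ vertices hot.
\end{lem}
\begin{proof}
Give each vertex $v$ a counter $y_v$ of capacity $b$, raised by Breaker's moves at $v$ and lowered by Maker's. Declare $v$ hot when $y_v$ overflows. By (C2) no lead exceeds $b$. Let $\Theta$ be the largest value of $y_u+y_v$ on an edge $uv$ of the board, or $0$ if the board is empty. Maker always claims an edge attaining $\Theta$, if there is one.

Let $E$ be the total energy. By (C3), Breaker's move increases $E$ by at most $\Theta+1$. If $\Theta'$ is the value of $\Theta$ when Maker answers, then her move decreases $E$ by at least $\Theta'-1$ and leaves $\Theta$ at most $\Theta'$. Thus a round increases $E+\Theta$ by at most $2$. A batch increases it by at most $2b$, and a withdrawal does not increase it. So $E\leq2M+2bN$, and each hot vertex contributes $b^2/2$ to $E$.
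\end{proof}

\subsection{Protecting a small set of vertices}
Let $G$ be $D$-mixing. After increasing $D$ by a bounded factor we may assume that $D=q^J$, where $q=2^{30}$ and $J$ is an integer exceeding any absolute constant we need. Put
$$b_j=2^{-j}\sqrt D=2^{15J-j},\qquad k_j=q^{-j}n.$$
For $1\leq i\leq J$, a \emph{row board of order $i$} is a board whose edges enter as at most $k_i$ stars with distinct centers, each star entering all at once. We write an edge of the star centered at $u$ as $(u,v)$, and call $u$ its \emph{row} and $v$ its \emph{column}. A vertex may serve both as a row and as a column, and the two roles are accounted for separately.

\begin{lem}[Row board]\label{l:row}
On a row board of order $i$, Maker can keep all leads at most $O(b_i)$, while discarding $O(8^{-i}k_iD)$ edges from the board in $O(2^{7J}k_i)$ batches.
\end{lem}

Maker will again claim edges of largest weight. If the weights of the columns were fixed, she would be playing a cup game on the rows, always draining the fullest cup. An argument familiar from such games (see \cite{DS}) would then show that the number of rows above a given height decays geometrically. To keep this argument valid, she discards the edges between a high row and a column whose weight has risen too much. Counters of different capacities ensure that such rises are rare on every scale. The very highest rows are so few that they share few columns, and there she can afford to answer within the same row.

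\begin{proof}
Write $k=k_i$. At most $kD$ rounds are played on the board.

\medskip\noindent\emph{The strategy.} Each row $u$ has a counter $x_u$ of infinite capacity and a counter $z_u$ of capacity $b_i$. Each column $v$ has counters $y_{v,j}$ of capacity $b_j$ for $i\leq j\leq J$, and a counter $y^*_v$ of capacity $b_i$. Put
$$w_v=\sum_{j=i}^J2^{-j}y_{v,j}.$$
The coefficients sum to less than $1$, so $w_v<b_i$. The \emph{weight} of an edge $(u,v)$ is $x_u+z_u+w_v$. The \emph{height} $h_u$ of a row is the largest weight of its edges on the board, or $-\infty$ if it has none. Define
$$\theta_i=2b_i,\qquad\theta_{j+1}=\theta_j+8qb_j\quad(i\leq j<J),\qquad\theta_{J+1}=\theta_J+4b_i,$$
and note that $\theta_{J+1}=O(b_i)$.

Time advances in steps, each of which is the arrival of a row, a removal of edges, or a move of one player. A \emph{moment} is a state between steps. A row is \emph{$j$-high} if its height exceeds $\theta_j$, and a \emph{$j$-stay} of the row is a maximal interval of moments at which it is $j$-high. For $i<j\leq J+1$, let $S_j$ be the set of rows that are now in a $(j-1)$-stay and have been $j$-high at some moment of it, possibly the present one.

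Suppose that Breaker claims $(u,v)$. Maker answers as follows, and passes if there is no edge of the required kind.
\begin{itemize}
\item If $u\notin S_{J+1}$, the round is \emph{ordinary}. Breaker's move raises $x_u$, $z_u$ and all $y_{v,j}$. Maker claims an edge $(u',v')$ of largest weight on the board, which lowers $x_{u'}$, $z_{u'}$ and all $y_{v',j}$.
\item If $u\in S_{J+1}$, the round is \emph{special}. Breaker's move raises $y^*_v$. Maker claims an edge $(u,v')$ of the same row with $y^*_{v'}$ largest, which lowers $y^*_{v'}$.
\end{itemize}
Edges are discarded by three rules.
\begin{enumerate}
\item[\textbf{(D1)}] When $y_{v,j}$ overflows for some $j>i$, discard all edges $(u,v)$ whose row was $j$-high just before this step.
\item[\textbf{(D2)}] When $y_{v,i}$ or $y_v^*$ overflows, discard all edges of column $v$. Edges of this column that enter later are discarded on arrival.
\item[\textbf{(D3)}] When a column has more than $\tau=2^{5i}$ edges to rows of $S_{J+1}$, discard these edges.
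\end{enumerate}
Discards under (D1) and (D2) are part of the step that causes them. Rule (D3) can only apply right after $S_{J+1}$ has gained a row, and it is then applied to all such columns as the next step.

\medskip\noindent\emph{The leads.} The counter $x_u$ is raised only when $x_u\leq h_u\leq\theta_{J+1}$, so ordinary rounds contribute at most $\theta_{J+1}+1$ to the lead of a row. Special rounds contribute at most $1$, since Maker fails to answer in the row only when it is empty. By (C2) and (D2), each kind of round contributes at most $b_i$ to the lead of a column. Hence all leads are $O(b_i)$, and it remains to count the discards.

\medskip\noindent\emph{The heights.} A row arrives with height less than $b_i$, and any later step increases its height by at most $2$. So a $j$-stay begins at height at most $\theta_j+2$. During a stay $x_u>0$, because $z_u+w_v<2b_i$. Therefore $x_u$ changes by exactly $1$ with every ordinary move made in the row during a stay.

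\begin{clm}\label{c:height}
Let $i\leq j\leq J$ and let $s\leq t$ be moments of one $j$-stay of $u$. Then
$$h_u(t)\leq h_u(s)+b_j+\big(x_u(t)-x_u(s)\big)+\Big(x_u(t)-\min_{s\leq r\leq t}x_u(r)\Big).$$
\end{clm}
\begin{proof}
Let $(u,v)$ attain the height at time $t$. Rows never gain edges, so this edge was on the board throughout $[s,t]$. By (D1) and (D2), the counter $y_{v,j}$ did not overflow in this interval. By (C2) and (C1), each $y_{v,j'}$ increased by less than $b_j$, and hence so did $w_v$. The last term bounds the increase of $z_u$, by (C1).
\end{proof}

\begin{clm}\label{c:cup}
For $i\leq j\leq J$, at most $k_j$ rows are $j$-high at any moment.
\end{clm}
\begin{proof}
This is clear for $j=i$. Assume it for some $j<J$, and let $m\geq1$ rows be $(j+1)$-high at the moment $t$. Put $\theta=\theta_j+2b_j$, and let $s_0$ be the last moment before $t$ at which no height exceeds $\theta$. A \emph{piece} is a nonempty intersection of a $j$-stay of some row with $[s_0,t]$. Its \emph{gain} is the change in $x_u$, where $u$ is its row, caused by the steps made from those of its moments that precede $t$.

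The step made from $s_0$ increases a height, so it is not a move of Maker. Between $s_0$ and $t$ she answers every ordinary move of Breaker, except possibly the last. Each of her ordinary moves in this interval lies in a row of height greater than $\theta$, and so is counted in some piece. Hence the gains of all pieces sum to at most $1$.

Consider a piece of the row $u$ that starts at the moment $s$, and note that $h_u(s)\leq\theta$. Suppose that a move of Maker, made from a moment $r<t$ of the piece, takes $x_u$ below all its earlier values in the piece. Then the last term in Claim \ref{c:height}, applied to $s$ and $r$, vanishes. So
$$\theta<h_u(r)\leq h_u(s)+b_j+x_u(r)-x_u(s).$$
If $s>s_0$ this is impossible, since $h_u(s)\leq\theta_j+2$ and $x_u(r)\leq x_u(s)$. If $s=s_0$ it gives $x_u(r)>x_u(s)-b_j$. Thus $x_u$ never falls more than $b_j$ below its initial value in a piece, and only the at most $k_j$ pieces that start at $s_0$ can have negative gain.

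Finally, let $u$ be $(j+1)$-high at $t$, and let $g$ be the gain of its last piece. Claim \ref{c:height} gives $\theta_{j+1}<\theta+b_j+g+(g+b_j)$, so $g>(4q-2)b_j\geq qb_j+1$. Summing over all pieces, we get $m(qb_j+1)-k_jb_j\leq1$, and therefore $m\leq k_j/q=k_{j+1}$.
\end{proof}

In particular, we always have $|S_j|\leq k_{j-1}$. Let $A$, $N_j$ and $N^*$ be the total numbers of overflows of the counters $z_u$, $y_{v,j}$ and $y^*_v$, respectively.

\begin{clm}\label{c:insert}
For $i<j\leq J$ there are at most $kD/b_{j-1}$ insertions into $S_j$. There are at most $A$ insertions into $S_{J+1}$.
\end{clm}
\begin{proof}
Suppose that $u$ enters $S_j$ at the moment $t$, during a $(j-1)$-stay that began at $s$. Put $\rho=x_u(t)-\min_{s\leq r\leq t}x_u(r)$. Claim \ref{c:height} gives $\theta_j<\theta_{j-1}+2+b_{j-1}+2\rho$. If $j\leq J$, then $\rho\geq b_{j-1}$, so Breaker made at least $b_{j-1}$ moves in this row during the stay. If $j=J+1$, then $\rho\geq b_i$, so $z_u$ overflowed during the stay, by (C2). Each $(j-1)$-stay yields at most one insertion into $S_j$.
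\end{proof}

\noindent\emph{The overflows.} These are bounded by two energy estimates.

\begin{clm}\label{c:energy}
We have $A\leq8\cdot4^ik$, $N_j\leq8\cdot8^jk$ and $N^*=O(2^{7i}k)$.
\end{clm}
\begin{proof}
Let $E$ be the total energy of the counters $x_u$, $z_u$ and $y_{v,j}$, where the energy of $y_{v,j}$ is multiplied by $2^{-j}$. Let $\Theta$ be the largest weight of an edge on the board, or $0$. Exactly as in Lemma \ref{l:plain}, an ordinary round increases $E+\Theta$ by at most $3$. The arrival of a row increases it by at most $b_i$, and nothing else increases it. Hence $E\leq4kD$. Since $E\geq Ab_i^2/2$ and $E\geq2^{-j}N_jb_j^2/2$, the first two bounds follow.

Let $E^*$ be the total energy of the counters $y^*_v$. Let $c_u$ be the largest value of $y^*_v$ on an edge $(u,v)$ of the board, or $0$, and put $\Psi=E^*+\sum_{u\in S_{J+1}}c_u$. In a special round in row $u$, Breaker's move increases $E^*$ by at most $c_u+1/2$. By (D3), it increases at most $\tau$ other terms of the sum, each by at most $1$. If $c'_u$ is the value of $c_u$ after his move, then Maker's answer decreases $E^*$ by at least $c'_u-1/2$ and leaves $c_u$ at most $c'_u$. So the round increases $\Psi$ by at most $\tau+1$. Otherwise $\Psi$ grows only at insertions into $S_{J+1}$, by at most $b_i$ each. Thus $N^*b_i^2/2\leq(\tau+1)kD+b_iA$, which gives the third bound.
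\end{proof}

\noindent\emph{The discards.} Put $t_j=4q2^{-10j}D$, so that $t_j\geq4Dk_{j-1}/n$. If an application of (D1) with index $j$ discards more than $t_j$ edges, then all of them are crowded pairs for the set $S_j$ and the threshold $t_j$. By Lemma \ref{l:moving} and the claims, the number of edges discarded by (D1) with index $j$ is at most
$$t_jN_j+\frac{8D}{t_j}\cdot\frac{kD}{b_{j-1}}=O\big(2^{-7j}+2^{11j-15J}\big)kD=O(2^{-4j}kD).$$
The sum over $j>i$ is $O(8^{-i}kD)$. Applying Lemma \ref{l:static}(ii) to the set of all rows, we see that the number of edges discarded by (D2) is at most
$$t_i(N_i+N^*)+\frac{4Dk}{t_i}=O(2^{-3i}kD+2^{10i}k)=O(8^{-i}kD).$$
Since $\tau\geq4=4Dk_J/n$, Lemma \ref{l:moving} applies to $S_{J+1}$ with the threshold $\tau$. It shows that (D3) discards at most $8DA/\tau=O(8^{-i}kD)$ edges. Finally, every batch is caused by an overflow, an arrival or an insertion into $S_{J+1}$. So there are at most $\sum_jN_j+N^*+k+A=O(2^{7J}k)$ batches.
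\end{proof}

\subsection{Proof of Theorem \ref{t:mixing}}
Let $i_0$ be a large absolute constant, and assume $J\geq i_0$. Maker uses the sequence of boards
$$\mP_{i_0-1},\ \mR_{i_0},\ \mP_{i_0},\ \mR_{i_0+1},\ \dots,\ \mR_J,\ \mP_J,\ \mathcal Z,$$
and edges only move forward in this sequence. Each $\mR_i$ is a row board of order $i$, played by Lemma \ref{l:row}. Each $\mP_i$ is played by Lemma \ref{l:plain}, with $b=6q^{i_0}\sqrt D$ for $i=i_0-1$ and with $b=b_i$ otherwise.

Initially all edges lie on $\mP_{i_0-1}$. Edges discarded from $\mR_i$ enter $\mP_i$. When a vertex becomes hot on $\mP_i$ with $i<J$, all its free edges on $\mP_i$ and on the earlier boards are moved to $\mR_{i+1}$ as one star. No edge at this vertex can then enter $\mP_i$ again, as Lemma \ref{l:plain} requires.

We check by induction that at most $k_{i+1}$ vertices become hot on $\mP_i$, so that $\mR_{i+1}$ is indeed a row board of order $i+1$. On the first board $M\leq nD/2$ and $N=1$, so Lemma \ref{l:plain} gives at most $q^{-i_0}n=k_{i_0}$ hot vertices. For $i\geq i_0$, Lemmas \ref{l:plain} and \ref{l:row} bound the number of hot vertices by
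$$O\Big(\frac{8^{-i}k_iD}{b_i^2}+\frac{2^{7J}k_i}{b_i}\Big)=O(2^{-i}k_i),$$
which is at most $k_i/q=k_{i+1}$ if $i_0$ is large enough. In particular, at most $n/D$ vertices become hot on $\mP_J$.

It remains to describe the last board $\mathcal Z$. Maker maintains a set $Z$ of vertices, initially empty. When a vertex becomes hot on $\mP_J$ she adds it to $Z$, and then keeps adding vertices with at least $2\sqrt D$ neighbors in $Z$ until there are none left. If $h$ vertices have been added for being hot, then at most $h$ have been added by the second rule. Otherwise, at the first time when this fails, we would have
$$|Z|=2h+1\leq\frac{3n}D\leq\frac n{\sqrt D}\qquad\text{and}\qquad e_G(Z)\geq2\sqrt D\,(h+1)>\sqrt D\,|Z|,$$
contrary to Lemma \ref{l:static}(i). Hence always $|Z|\leq2n/D$.

By Lemma \ref{l:static}(i) again, each group of newly added vertices can be ordered so that every vertex has at most $2\sqrt D$ earlier neighbors in the group. In this order, each new vertex moves all its free edges that are not yet on $\mathcal Z$ to $\mathcal Z$, as one star. On $\mathcal Z$, Maker answers in the star where Breaker has played. A vertex lies in at most $4\sqrt D$ stars centered elsewhere, and its own star contributes at most $1$ to its lead.

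Summing over all boards, every lead is at most
$$6q^{i_0}\sqrt D+\sum_{i=i_0}^JO(b_i)+4\sqrt D+1=O(\sqrt D).$$
This proves Theorem \ref{t:mixing}, and with it Theorem \ref{t:degree}. \hfill$\square$

\section{The connectivity game}\label{s:conn}
A subgraph of $\GND$ with minimum degree $d/2-C\sqrt d$ need not be connected, but only large sets can be separated in it. A small part of the board is enough to rule this out.

\begin{proof}[Proof of Theorem \ref{t:conn}]
By adjusting $C$ we may assume that $d$ is large. By Theorems \ref{t:friedman} and \ref{t:contig}, we may assume that the board is an $(n,d,2\sqrt d)$-graph $G$ which is the edge-disjoint union of an $(n,d',2\sqrt{d'})$-graph with $d'=10^5$ and an $(n,d-d',2\sqrt d)$-graph. Maker uses Corollary \ref{c:cuts} on the first part and Theorem \ref{t:degree} on the second. Her graph $M$ has minimum degree $\delta\geq d/2-O(\sqrt d)$, and it has an edge between every two disjoint sets of at least $n/20$ vertices.

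Suppose that $M-S$ is disconnected for some $S$ with $|S|\leq\delta-\sqrt d$, and let $X$ be the vertex set of its smallest component. Then $|X|\geq\sqrt d$. Since $\delta|X|\leq e_G(X,X\cup S)$, inequality \eqref{e:mixing} gives
$$\delta\leq\frac dn\big(|X|+d\big)+2\sqrt d\,\sqrt{1+\sqrt d}.$$
For large $d$ and $n$ this forces $|X|\geq n/4$. The set $V\setminus(X\cup S)$ is at least as large, so $M$ has an edge between the two sets, a contradiction.
\end{proof}

\section{The Hamiltonicity game}\label{s:ham}
Maker will claim $d/4-O(\sqrt d)$ edge-disjoint $2$-factors, and turn each into a Hamilton cycle with the help of reserved edges. This scheme follows Frieze and Krivelevich \cite{FK}, and the use of boosters from an independent random regular graph follows \cite{BKS}. Our reserve is too small to spend a linear number of edges on each $2$-factor, so we first show that $o(n)$ changes suffice.

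\subsection{Rotations in linear forests}
Call a graph $R$ an \emph{expander} if $|N_R[X]|\geq10|X|$ whenever $|X|\leq n/100$. A \emph{linear forest} is a graph on $V$ whose components are paths, possibly single vertices. Its \emph{ends} are its vertices of degree at most $1$.

\begin{defn}
Let $F$ be a linear forest with $m$ components and let $R$ be a graph. A pair $xy$ is a \emph{booster} for $(F,R)$ if there is a linear forest $F'\subseteq F\cup R$ with $m$ components and with at most $2\lceil\log_2(n/m)\rceil$ edges outside $F$, such that $F'+xy$ is a Hamilton cycle or a linear forest with $m-1$ components.
\end{defn}

The next lemma is a variant of P\'osa's lemma \cite{Pos} in which the rotations may start from any end. Rotations in linear forests are also used in \cite{DKLMPS}.

\begin{lem}\label{l:posa}
If $n$ is large, $F$ is a linear forest and $R$ is an expander, then $(F,R)$ has at least $n^2/20000$ boosters.
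\end{lem}
\begin{proof}
Let $F$ have $m$ components, and fix an end $x$. Call an end $y\neq x$ \emph{admissible} if $m=1$ or $y$ lies outside the component of $x$.

Let $y$ be admissible and let $yz\in E(R)\setminus E(F)$, where $z$ has degree $2$ in $F$. A \emph{rotation} adds $yz$ and deletes an edge $zz'$ of $F$, chosen as follows. If $z$ lies on the path containing $y$, then $z'$ is its neighbor towards $y$. Otherwise, if $z$ lies on the path containing $x$, then $z'$ is its neighbor away from $x$. In the remaining case $z'$ is either neighbor. The result is a linear forest with $m$ components in which $x$ is an end and $z'$ is admissible. The next rotation starts from $z'$.

Let $Y_0$ be the set of admissible ends of $F$, so that $|Y_0|\geq m/2$. Let $Y_t$ be the set of vertices reached from $Y_0$ by at most $t$ consecutive rotations. Take $y\in Y_t$, with corresponding forest $F_y$, and an edge $yz$ of $R$. Suppose that $z\notin N_F[Y_t]$ and that $z$ is not one of the at most two inadmissible ends of $F$. Then $z$ has degree $2$ in $F$. Every deleted edge has an endpoint in $Y_t$, so $z$ has the same two neighbors in $F_y$ as in $F$, and $y$ is not one of them. A rotation along $yz$ now shows that $z\in N_F[Y_{t+1}]$. Hence
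$$|N_R[Y_t]|\leq3|Y_{t+1}|+2.$$
So $|Y_{t+1}|\geq2|Y_t|$ as long as $|Y_t|\leq n/100$, and $|Y_t|>n/100$ for $t=\lceil\log_2(n/m)\rceil$.

For each $y$ in this set, repeat the argument in $F_y$ with $y$ as the fixed end. This gives more than $n/100$ boosters containing $y$, and each booster is counted at most twice.
\end{proof}

\subsection{Proof of Theorem \ref{t:ham}}
We may assume that $d$ is large. Let $C\geq1$ be the constant of Theorem \ref{t:degree}, and put
$$L=2C\sqrt d,\qquad d_1=10^4,\qquad d_2=d_3=2\lceil2500L\rceil,\qquad d_4=d-d_1-d_2-d_3.$$
By Theorem \ref{t:contig} we may take the board $G$ to be the union of independent graphs $G_i\sim\GNd{d_i}$, $1\leq i\leq4$, conditioned on being edge-disjoint. W.h.p. each $G_i$ is an $(n,d_i,2\sqrt{d_i})$-graph and $G$ satisfies Lemma \ref{l:sparse}. We assume these properties from now on.

Call a pair $(F,R)$ \emph{relevant} if $F\subseteq G$ is a linear forest and $R\subseteq G_1\cup G_3\cup G_4$ is an expander with at most $d_1n$ edges. There are $e^{O(n\ln d)}$ relevant pairs.

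\begin{clm}\label{c:boosters}
W.h.p. $G_2$ contains at least $10^{-6}nd_2$ boosters for every relevant pair.
\end{clm}
\begin{proof}
Fix $G_1,G_3,G_4$ and generate $G_2$ in the pairing model. We may ignore the conditioning on simplicity and disjointness, since these events have probability bounded away from zero.

Let $\pi$ be a set of at most $n$ disjoint pairs of points, and condition on the pairing containing $\pi$. There are $e^{O(n\ln d)}$ relevant pairs $(F,R)$ that use no edge of $G_2$ outside $\pi$. Fix one. At most $4n/d_2$ vertices have more than half of their points in $\pi$. By Lemma \ref{l:posa}, the expected number of the remaining pairs of the pairing that form boosters is at least
$$\Big(\frac{n^2}{20000}-\frac{4n^2}{d_2}\Big)\frac{(d_2/2)^2}{nd_2}\geq10^{-5}nd_2.$$
By \eqref{e:azuma}, this number is below $10^{-6}nd_2$ with probability $e^{-\Omega(nd_2)}$. The probabilities of containing $\pi$, summed over all $\pi$, give $\sum_{j\leq n}\binom{nd_2/2}j=e^{O(n\ln d)}$. Since $d_2\geq\sqrt d$, the claim follows from the union bound.
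\end{proof}

Maker plays separately on the four graphs, and obtains subgraphs $M_i\subseteq G_i$ with the following properties.
\begin{enumerate}
\item[\textbf{(M1)}] $M_1$ has minimum degree at least $d_1/4$. For this she fixes an Eulerian orientation of $G_1$, and answers every edge by one with the same tail.
\item[\textbf{(M2)}] $M_2$ contains at least $n$ boosters for every relevant pair. This follows from Claim \ref{c:boosters} and Lemma \ref{l:third}.
\item[\textbf{(M3)}] $M_3$ has at least $3nL$ edges between every two disjoint sets of $\lfloor n/20\rfloor$ vertices. This follows from Corollary \ref{c:cuts}.
\item[\textbf{(M4)}] $M_4$ has minimum degree at least $d_4/2-3C\sqrt d$, by Theorem \ref{t:degree}. It has at most $nd_4/4$ edges, since Maker only answers Breaker's moves.
\end{enumerate}
Put $a=d_4/4-L$ and $r=\lfloor a-2\sqrt d\rfloor=d/4-O(\sqrt d)$. We show that these graphs together contain $r$ edge-disjoint Hamilton cycles.

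\begin{clm}\label{c:factors}
The graph $M_3\cup M_4$ contains $r$ edge-disjoint $2$-factors.
\end{clm}
\begin{proof}
Orient $M_4$ so that the in-degree and out-degree of each vertex differ by at most $1$. By (M4) both are at least $a$. Orient $M_3$ so that at least $nL$ arcs go from $S$ to $T$ whenever $|S|,|T|>n/10$. A random orientation does this, by (M3), Chernoff's bound and a union bound, since such sets have disjoint subsets of size $\lfloor n/20\rfloor$.

It suffices to find a spanning subdigraph with all in-degrees and out-degrees equal to $r$, since by K\"onig's theorem it splits into $r$ oriented $2$-factors. Let $\vec e(S,T)$ be the number of arcs from $S$ to $T$, and write $T'=V\setminus T$. By the max-flow min-cut theorem, we must check that $\vec e(S,T)\geq r(|S|-|T'|)$ for all $S,T\subseteq V$. We may assume $|S|>|T'|$.

If $|S|\leq n/10$, then \eqref{e:mixing} gives
$$\vec e(S,T)\geq a|S|-e_{G_4}(S,T')\geq(a-2\sqrt d)|S|-\frac{d_4}{10}|T'|\geq r(|S|-|T'|).$$
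The case $|T|\leq n/10$ is symmetric. Now let $|S|,|T|>n/10$. The number of arcs of $M_4$ with head in $T'$ is at most $nd_4/4-a|T|=a|T'|+nL$. So $M_4$ has at least $a(|S|-|T'|)-nL$ arcs from $S$ to $T$, and $M_3$ supplies $nL$ more.
\end{proof}

\begin{clm}\label{c:expander}
If $R\subseteq G$ has minimum degree at least $d_1/4$ and contains all but $o(n)$ edges of $M_1$, then $R$ is an expander.
\end{clm}
\begin{proof}
Let $1\leq|X|\leq n/100$, and let $\gamma$ be as in Lemma \ref{l:sparse}. The set $N_R[X]$ spans at least $1250|X|$ edges. So if $|X|\leq\gamma n/10$, then that lemma gives $|N_R[X]|\geq10|X|$.

Next, $|N_{M_1}[X]|\geq12|X|$, as otherwise \eqref{e:mixing} for $G_1$ would give $2500|X|\leq1200|X|+200\sqrt{12}\,|X|$. So if $|X|>\gamma n/10$, then $|N_R[X]|\geq12|X|-o(n)\geq10|X|$.
\end{proof}

Let $F_1,\dots,F_r$ be the $2$-factors from Claim \ref{c:factors}, and put $R_0=M_1$. For $i=1,\dots,r$ we find a Hamilton cycle $H_i$ that has only $o(n)$ edges outside $F_i$, and we put
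$$R_i=(R_{i-1}\cup F_i)\setminus H_i.$$
The cycle $H_i$ will consist of edges of $F_i\cup R_{i-1}$ and of edges of $M_2$ not used before. The cycles are then edge-disjoint and lie in Maker's graph.

Suppose that $H_1,\dots,H_{i-1}$ have been found. Passing from $R_{j-1}$ to $R_j$ adds two edges at each vertex and removes at most two, so no degree decreases. The two graphs differ in $o(n)$ edges. As $r$ is fixed, $R_{i-1}$ has at most $d_1n$ edges and is an expander by Claim \ref{c:expander}. It contains no edge of $G_2$.

Delete one edge from each cycle of $F_i$. By Lemma \ref{l:sparse}, this gives a linear forest $F$ with $m_0=o(n)$ components. The pair $(F,R_{i-1})$ is relevant, and only $o(n)$ edges of $M_2$ have been used so far. By (M2), an unused edge of $M_2$ is a booster for this pair. It yields a linear forest with one component fewer, or a Hamilton cycle if $F$ was connected. Repeating this with the new forest, we reach a Hamilton cycle $H_i$ after $m_0$ steps. The number of its edges outside $F_i$ is at most
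$$\sum_{m=1}^{m_0}\Big(2\log_2\frac nm+3\Big)\leq2m_0\log_2\frac{en}{m_0}+3m_0=o(n),$$
as required. This completes the proof of Theorem \ref{t:ham}. \hfill$\square$

\section{Discussion and concluding remarks}\label{s:end}
We have determined $\delta^*$, $\kappa^*$ and $\ham^*$ for a typical regular graph of fixed degree, up to the constant in the second-order term. Several questions are not settled here.

\begin{itemize}
\item Theorem \ref{t:degree} does not cover all regular graphs. Lemma \ref{l:plain} and Claim \ref{c:cup} bound only the \emph{number} of endangered vertices, and the mixing property is what keeps them from forming a dense subgraph. We believe that it is not needed.
\begin{conj}
There is a constant $C$ such that every $d$-regular graph $G$ satisfies $\delta^*(G)\geq d/2-C\sqrt d$.
\end{conj}

\item Our constants are very large. In particular, Theorem \ref{t:ham} does not help to find the least $d$ for which w.h.p. $\ham^*(\GND)\geq1$, another question raised in \cite{BKS}. It would also be interesting to know whether the degree game is the only obstruction.
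\begin{prob}
Is it true that for large fixed $d$, w.h.p. $G\sim\GND$ satisfies $\kappa^*(G)=\delta^*(G)$ and $\ham^*(G)=\lfloor\delta^*(G)/2\rfloor$?
\end{prob}
\end{itemize}

\end{document}
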